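# A short proof of the Führ–Gröchenig sampling theorem on stratified groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Führ and Gröchenig proved that a function which is bandlimited for the sub-Laplacian of a stratified group is stably determined by its values on any separated, sufficiently dense set. We give a short, self-contained proof. It uses no subelliptic estimate, Sobolev embedding, heat kernel bound or multiplier theorem. The idea is to write a bandlimited function as an average of convolutions of a single $L^2$ function with compactly supported waves. Its oscillation is then bounded by the Cauchy–Schwarz inequality.

## 1. The theorem

Let $G$ be a stratified group: a connected, simply connected Lie group whose Lie algebra is $\mathfrak g=V_1\oplus\dots\oplus V_m$, with $[V_1,V_j]=V_{j+1}$ and $V_{m+1}=0$. The dilation $\delta_t$ is the automorphism that acts on $V_j$ by $t^j$. Haar measure is bi-invariant, and $|\delta_tA|=t^Q|A|$ with $Q=\sum j\dim V_j$. We write $\|\cdot\|$ for the $L^2(G)$ norm.

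Fix a homogeneous norm $|\cdot|$, that is, a continuous function, positive off $e$, with $|x^{-1}|=|x|$ and $|\delta_tx|=t|x|$. Put $B_r=\{x:|x|<r\}$. A countable set $\Gamma\subset G$ is *$U$-dense* if the sets $\gamma U$, $\gamma\in\Gamma$, cover $G$. It is *$U$-separated* if they are pairwise disjoint up to null sets.

Let $X_1,\dots,X_\ell$ be a basis of $V_1$, viewed as left-invariant vector fields. The sub-Laplacian $L$ is the self-adjoint extension of $-\sum X_j^2$ from $C_c^\infty(G)$. The *Paley–Wiener space* $E_\omega$ is the range of the spectral projection $\mathbf 1_{[0,\omega]}(L)$. For continuous $f$ put
$$\operatorname{osc}_rf(x)=\sup_{y\in B_r}|f(xy)-f(x)|.$$

**Theorem** (Führ–Gröchenig [FG, Lemma 5.7 and Theorem 5.8]).

**(a)** *The elements of $E_\omega$ are continuous, and there is a constant $C>0$ such that*
$$\|\operatorname{osc}_rf\|\le Cr\|f\|\qquad(f\in E_1,\ 0<r\le1).\tag{1}$$

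**(b)** *Let $C$ be any such constant, let $\omega>0$, and let $0<s<r<\min(C^{-1},1)\,\omega^{-1/2}$. If $\Gamma$ is $B_s$-separated and $B_r$-dense, then for all $f\in E_\omega$*
$$\frac{(1-Cr\sqrt\omega)^2}{|B_r|}\,\|f\|^2\ \le\ \sum_{\gamma\in\Gamma}|f(\gamma)|^2\ \le\ \frac{(1+Cs\sqrt\omega)^2}{|B_s|}\,\|f\|^2 .\tag{2}$$

The constant $C_G$ of [FG] is introduced there as a constant for which (1) holds, so (b) covers their whole range of $r$ and $s$. The statement above is slightly stronger than theirs: the upper bound has $Cs$ in place of $Cr$, and we do not assume $Q>2$.

**A correction to the printed bounds.** The arXiv version of [FG] has $\omega^{-Q/2}|B_r|^{-2}$ and $\omega^{-Q/2}|B_s|^{-2}$ where (2) has $|B_r|^{-1}$ and $|B_s|^{-1}$. This is a slip. In $\mathbb R^3$, the set $\varepsilon\mathbb Z^3$ is $B_{\varepsilon/2}$-separated and $B_\varepsilon$-dense. For $f\in E_1$ and small $\varepsilon$, Parseval's identity gives $\sum|f(\gamma)|^2=\varepsilon^{-3}\|f\|^2$, whereas the printed lower bound has order $\varepsilon^{-6}$.

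The slip occurs in the proof of [FG, Theorem 3.5], where the norm of $(c_\gamma)\mapsto\sum c_\gamma\mathbf 1_{\gamma V_\gamma}$ is taken to be $\sup|V_\gamma|$ instead of $\sup|V_\gamma|^{1/2}$, and likewise for its inverse. With the square roots restored, their argument gives exactly the volume factors in (2). Their bound on the tightness (the ratio of the two sampling constants) follows from (2) as printed.

## 2. Earlier proofs, and what is new

Pesenson [P] introduced the spaces $E_\omega$ and proved uniqueness and reconstruction theorems for them. The survey [FFP] describes later developments. The difficulty of the theorem lies in part (a). The approaches I know fall into two families.

1. **Higher derivatives.** Führ and Gröchenig bound all derivatives of $f\in E_1$ up to order $\dim G+1$ by Folland's subelliptic Sobolev theory [F]. They then use the stratified mean value theorem, a local Sobolev embedding, and the scaling of its constant. Christensen [C] (see also [CO]) gave a more elementary passage from derivatives to oscillations. It still needs all derivatives up to order $\dim G$.

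2. **Pointwise kernel estimates.** By Hulanicki's theorem [H], there is a Schwartz function $k$ with $f=f*k$ on $E_1$. Then $\operatorname{osc}_rf\le|f|*\operatorname{osc}_rk$, and the mean value theorem gives (1). Führ and Mayeli [FM] combine such kernels with oscillation estimates. Coulhon, Kerkyacharian and Petrushev [CKP] prove sampling theorems on much more general spaces, assuming Gaussian and Hölder bounds for the heat kernel.

The deduction from Hulanicki's theorem is the shortest I know, but the quoted theorem contains the difficulty. Its proof needs hypoellipticity, decay estimates for the heat kernel, and a functional calculus in weighted spaces.

**What is new** here is a proof that needs none of this regularity theory. It rests on the representation
$$f=\int_0^\infty\mu(t)\;g*\big(\cos(t\sqrt L)\varphi\big)\,dt,\qquad\|g\|\le2\|f\|,$$
of $f\in E_1$, where $\varphi$ is a fixed bump function and $\mu$ is a fixed Schwartz function. The wave starts from a bump rather than from a Dirac mass, so there is no singular kernel to estimate. Only first-order horizontal derivatives in $L^2$ have to be controlled. The passage from (a) to (b) also dispenses with the partition of $G$ and the auxiliary operator used in [FG].

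The ingredients are classical.

- Lemma 1 is a standard consequence of Chow's theorem; compare [FS, Lemma 1.40]. Its use to compare a function with a mollification follows Robinson's proof of the Nash inequality [R].
- Lemma 2 is a weak form of finite propagation speed [M], proved by the usual energy argument.
- Writing functions of $\sqrt L$ in terms of waves is the method of Cheeger, Gromov and Taylor [CGT].
- Obtaining pointwise increments of a convolution from $L^2$ increments of one factor is familiar from Saloff-Coste's heat kernel gradient estimate [S].

Both lemmas are proved below. We assume only the spectral theorem and basic facts about Lie groups and integration.

## 3. Two classical lemmas

Write $\nabla=(X_1,\dots,X_\ell)$, and let $H^1$ be the closure of $C_c^\infty(G)$ in the norm $\|u\|+\|\nabla u\|$. The operator $L$ is the Friedrichs extension, so $D(L)\subset H^1$ and
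$$\langle Lu,v\rangle=\langle\nabla u,\nabla v\rangle\qquad(u\in D(L),\ v\in H^1).\tag{3}$$
It commutes with left translations, and $L(u\circ\delta_t)=t^2(Lu)\circ\delta_t$. The right translations $R_yu(x)=u(xy)$ are unitary. Convolution is given by
$$g*k(x)=\int g(z)k(z^{-1}x)\,dz=\int g(xv^{-1})k(v)\,dv .$$

**Lemma 1.** *There is $a>0$ such that $\|R_yu-u\|\le a|y|\,\|\nabla u\|$ for all $y\in G$ and $u\in H^1$.*

*Proof.* Let $N(y)\in[0,\infty]$ be the best constant in $\|R_yu-u\|\le N(y)\|\nabla u\|$ for $u\in C_c^\infty(G)$. Unitarity, the fundamental theorem of calculus and scaling give, respectively,
$$N(yz)\le N(y)+N(z),\qquad N(\exp tX_j)\le|t|,\qquad N(\delta_ty)=tN(y).$$
By the last identity it suffices to bound $N$ near $e$.

By the first two, $N$ is finite on the subgroup $G_0$ generated by the elements $\exp tX_j$. The span of the vectors $\operatorname{Ad}(h)X_j$, $h\in G_0$, contains $V_1$. It is invariant under each $\operatorname{Ad}(\exp tX_i)$, hence under each $\operatorname{ad}X_i$, so it equals $\mathfrak g$. Choose a basis $Y_k=\operatorname{Ad}(h_k)X_{j_k}$, $1\le k\le n$, of $\mathfrak g$. Then $N(\exp tY_k)\le N(h_k)+|t|+N(h_k^{-1})$. So $N$ is bounded on the products $\exp(t_1Y_1)\cdots\exp(t_nY_n)$ with $|t_k|<1$. These cover a neighbourhood of $e$, by the inverse function theorem. ∎

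**Lemma 2.** *For each $\varphi\in C_c^\infty(G)$ there is a compact set $K$ such that $\cos(t\sqrt L)\varphi$ vanishes a.e. outside $\delta_{1+t}K$ for all $t\ge0$.*

*Proof.* Take a homogeneous norm $\rho$ that is smooth off $e$. For example, with Euclidean norms on the $V_j$ and $M=2\cdot m!$, take $\rho(\exp\sum v_j)=(\sum\|v_j\|_{V_j}^{M/j})^{1/M}$. The gradient $\nabla\rho$ is dilation invariant, hence bounded. After multiplying $\rho$ by a small constant we have $|\nabla\rho|\le1$ and $\operatorname{supp}\varphi\subset K:=\{\rho\le1\}$.

Let $\eta(\tau)=e^{-1/\tau}$ for $\tau>0$, and $\eta(\tau)=0$ otherwise. For $t\geq 0$ put $w(t,x)=\eta(\rho(x)-1-t)$. Then $w$ is smooth, $w$ and $\partial_tw$ are bounded, and $|\nabla w|\le-\partial_tw$.

Since $\varphi$ lies in the domain of every power of $L$, the curve $u(t)=\cos(t\sqrt L)\varphi$ is smooth with values in $D(L)$. It satisfies $\ddot u=-Lu$, $u(0)=\varphi$ and $\dot u(0)=0$. Consider
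$$I(t)=\int w\,\big(|\dot u|^2+|\nabla u|^2\big)\ \ge0 .$$
We have $I(0)=0$, and (3) with $v=w\dot u$ gives
$$I'(t)=\int\partial_tw\,\big(|\dot u|^2+|\nabla u|^2\big)-2\operatorname{Re}\langle\nabla u,\dot u\,\nabla w\rangle\ \le\ 0 .$$
So $I\equiv0$, and $\dot u(\tau)$ vanishes on $\{\rho>1+\tau\}$. Hence $u(t)=\varphi+\int_0^t\dot u(\tau)\,d\tau$ vanishes on $\{\rho>1+t\}$. ∎

## 4. Proof of (a)

Fix $\varphi\in C_c^\infty(B_{1/(4a)})$ with $\varphi\ge0$ and $\int\varphi=1$. Put $\varphi_t=\cos(t\sqrt L)\varphi$, and let $K$ be given by Lemma 2. By (3) and the spectral theorem,
$$\|\varphi_t\|\le\|\varphi\|,\qquad\|\nabla\varphi_t\|\le\|\nabla\varphi\|.$$
Fix also an even function $F\in C_c^\infty(-2,2)$ with $F=1$ on $[-1,1]$. By Fourier inversion, $F(\lambda)=\int_0^\infty\mu(t)\cos(t\lambda)\,dt$ for a Schwartz function $\mu$.

Let $f\in E_1$.

**Step 1: invert the mollifier.** Let $P$ be the orthogonal projection onto $E_4$. For $g\in E_4$, (3) gives $\|\nabla g\|\le2\|g\|$. So by Lemma 1,
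$$\|P(g*\varphi)-g\|\le\|g*\varphi-g\|\le\int\varphi(v)\,\|R_{v^{-1}}g-g\|\,dv\le\tfrac12\|g\| .$$
By the Neumann series, $g\mapsto P(g*\varphi)$ is invertible on $E_4$, with inverse of norm at most $2$. Hence there is $g\in E_4$ with
$$f=P(g*\varphi),\qquad\|g\|\le2\|f\|.$$

**Step 2: replace the projection by waves.** We have $F(\sqrt L)f=f$ and $F(\sqrt L)P=F(\sqrt L)$. Therefore
$$f=F(\sqrt L)(g*\varphi)=\int_0^\infty\mu(t)\,(g*\varphi_t)\,dt.\tag{4}$$
Here we used $\cos(t\sqrt L)(g*\varphi)=g*\varphi_t$. For $g\in C_c(G)$ this holds because $\cos(t\sqrt L)$ commutes with left translations. It extends to $g\in L^2$ because $\varphi$ and $\varphi_t$ are integrable, the latter by Lemma 2.

The function $(t,x)\mapsto g*\varphi_t(x)$ is the pairing of two $L^2$ functions that depend continuously on $x$ and on $t$, respectively. It is therefore continuous, and it is bounded by $\|g\|\|\varphi\|$. So $f$ has a continuous representative, for which (4) holds at every point.

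**Step 3: Cauchy–Schwarz.** Let $|y|<r\le1$. Then
$$g*\varphi_t(xy)-g*\varphi_t(x)=\int g(xv^{-1})\,(R_y\varphi_t-\varphi_t)(v)\,dv .$$
By Lemma 1, $\|R_y\varphi_t-\varphi_t\|\le ar\|\nabla\varphi\|$. By Lemma 2, $R_y\varphi_t-\varphi_t$ vanishes outside $(\delta_{1+t}K)B_1$, which is contained in $K_t:=\delta_{1+t}(KB_1)$. Neither this bound nor this set depends on $y$. The Cauchy–Schwarz inequality therefore gives
$$\operatorname{osc}_r(g*\varphi_t)(x)^2\le a^2r^2\|\nabla\varphi\|^2\int_{K_t}|g(xv^{-1})|^2\,dv .$$
The left side is lower semicontinuous in $(t,x)$, hence measurable. Integrating in $x$, we get
$$\|\operatorname{osc}_r(g*\varphi_t)\|\le ar\,\|\nabla\varphi\|\,|K_t|^{1/2}\,\|g\| .$$
Since $|K_t|=(1+t)^Q|KB_1|$, formula (4) and Minkowski's inequality give (1) with
$$C=2a\,\|\nabla\varphi\|\,|KB_1|^{1/2}\int_0^\infty|\mu(t)|\,(1+t)^{Q/2}\,dt<\infty .$$

Finally, if $f\in E_\omega$, then $f\circ\delta_{1/\sqrt\omega}\in E_1$ by the homogeneity of $L$. So $f$ is continuous as well. ∎

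## 5. Proof of (b)

Let $f\in E_\omega$. Applying (1) to $f\circ\delta_{1/\sqrt\omega}$ with radius $\tau\sqrt\omega$ gives
$$\|\operatorname{osc}_\tau f\|\le C\tau\sqrt\omega\,\|f\|\qquad(0<\tau\le\omega^{-1/2}).\tag{5}$$
Put
$$S_\tau=\Big(\sum_{\gamma\in\Gamma}|f(\gamma)|^2\,\mathbf 1_{\gamma B_\tau}\Big)^{1/2},\qquad\text{so that}\qquad\|S_\tau\|^2=|B_\tau|\sum_{\gamma\in\Gamma}|f(\gamma)|^2 .$$
If $x\in\gamma B_\tau$, then $\gamma\in xB_\tau$, so $|f(x)-f(\gamma)|\le\operatorname{osc}_\tau f(x)$. Every $x$ lies in at least one of the sets $\gamma B_r$, and almost every $x$ lies in at most one of the sets $\gamma B_s$. Hence, almost everywhere,
$$|f|\le S_r+\operatorname{osc}_rf,\qquad S_s\le|f|+\operatorname{osc}_sf .$$
Taking $L^2$ norms and using (5), we obtain
$$\|S_r\|\ge(1-Cr\sqrt\omega)\|f\|,\qquad\|S_s\|\le(1+Cs\sqrt\omega)\|f\|.$$
Since $Cr\sqrt\omega<1$, squaring gives (2). ∎
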